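\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\hV}{\widehat V}
\newcommand{\hU}{\widehat U}
\newcommand{\hY}{\widehat Y}

\begin{document}

\begin{center}
{\Large L\'evy processes with prescribed two-sided exit laws.}\\[0.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The exit of a real L\'evy process from bounded intervals is governed by two
increasing functions $V$ and $\hV$ of one variable, which replace the scale
function when there are jumps of both signs. We prove that these functions can be
chosen in advance. Any two positive increasing concave functions, each with a
log-convex derivative and with $xV'(x)/V(x)$ non-increasing, belong to exactly one
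L\'evy process. More generally, this is so whenever $r=V'/\hV$ and $\hat r=\hV'/V$
are non-increasing subsolutions of the Liouville system
$(\log r)''=(\log\hat r)''=r\hat r$. The resolvent in any interval, the exit
probabilities and the Wiener-Hopf factors of the process are given by explicit
formulae in $V$ and $\hV$. Conversely, we prove that every L\'evy process with
log-convex jump densities is obtained in this way.\\

\noindent{\sc Key words and phrases}: L\'evy processes, two-sided exit problem,
scale functions, Wiener-Hopf factorization, Krein systems, log-convexity.\\

\noindent MSC 2020 subject classifications: 60 G 51, 60 G 52, 45 E 10.
\end{abstract}

\section{Introduction}

Ruin below a dividend barrier, overflow of a finite buffer and the pricing of double
barrier options all lead to one question: how does a L\'evy process leave a
bounded interval? For a spectrally negative process, the answer is contained in a
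single function of one variable, the scale function; see \cite{KKR}. Moreover, Hubalek
and Kyprianou \cite{HK} showed how to select the scale function first and find
the process afterwards. With jumps of both signs, tractable models are much harder to
come by.

In this paper we give a way of selecting the answer first when there are jumps of
both signs. It produces a class of L\'evy processes indexed by two freely chosen
functions, and the exit laws of every interval are written directly in terms of
these functions.

Apart from processes whose jumps in one direction have a rational transform, the basic
solved case is that of a strictly stable process. Let $\alpha$ be its index, put
$\mu=\alpha\p(X_1>0)$ and $\nu=\alpha-\mu$, and let $\tau$ be the exit time of $[-a,b]$.
Rogozin \cite{Ro} found the law of $X_\tau$, and in particular
\begin{equation}\label{rogozin}
\p(X_\tau\ge b)=\frac{1}{B(\mu,\nu)}\int_0^{a/(a+b)}t^{\nu-1}(1-t)^{\mu-1}\,\ud t .
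\end{equation}
Chaumont, Kyprianou and Pardo \cite{CKP} carried Rogozin's identities over to three
families of L\'evy-Lamperti processes. For a general process, the exit law can be
expanded in iterated one-sided overshoot kernels \cite{KK}. For meromorphic
processes, it is determined by an infinite linear system \cite{KKP}.

The supply of examples is far richer for a half-line, thanks to Vigon's theorem of
philanthropy \cite{Vi}: any two subordinators with non-increasing L\'evy
densities are the ladder height processes of a L\'evy process. Thus the two Wiener-Hopf
factors can be prescribed independently of each other. The hypergeometric
processes \cite{KP} are built in this way. Knowing the factors does not, however, give
a formula for a bounded interval without further work.

Our main result is a counterpart of Vigon's theorem for intervals. To each L\'evy
process we attach a {\it scale pair} $(V,\hV)$. Up to constants, these are the distribution
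functions of the rise of the path after its minimum and of its fall before the minimum.
The exit identities are expressed through the alternating series
\[
Y_x=\ell_1-\ell_2+\ell_3-\cdots ,
\]
where $\ell_1$ is drawn from $\ud V$ on $[0,x]$, then $\ell_2$ from $\ud\hV$ on
$[0,\ell_1]$, then $\ell_3$ from $\ud V$ on $[0,\ell_2]$, and so on. This is a
probabilistic form of a classical recursion in the length of the interval. For random
walks, see Spitzer and Stone \cite{SS}, Kesten \cite{Ke} and above all Baxter \cite{Ba};
in the continuum, see Krein \cite{Kr} and Sakhnovich \cite{Sa}. The recursion can be run
with any two functions. The difficulty is that the resulting jump measure has no
reason to be positive. We prove (Theorem \ref{main}) that a L\'evy process does exist as
soon as the functions $r=V'/\hV$ and $\hat r=\hV'/V$ are positive, non-increasing and satisfy
\begin{equation}\label{L}
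(\log r)''\ge r\hat r\qquad\mbox{and}\qquad(\log\hat r)''\ge r\hat r .
\end{equation}
Brownian motion gives equality, and the right-hand sides cannot be multiplied by
any constant less than $1$. The coupled condition (\ref{L}) follows from conditions
on $V$ and $\hV$ {\it separately} (Corollary \ref{phil}). For instance,
any two of
\[
x^\mu,\qquad(1-e^{-x})^{\mu},\qquad\Big(\frac{x}{1+x}\Big)^{\mu},\qquad\log(1+x),
\]
with unrelated exponents in $(0,1]$, form a scale pair. In the other direction, (\ref{L})
holds for every process whose L\'evy density is log-convex on each half-line
(Theorem \ref{converse}). The class therefore contains the stable, L\'evy-Lamperti,
CGMY and meromorphic processes with two-sided jumps.

The closest earlier results concern increasing processes, which formally correspond to
$\hat r=0$. Then (\ref{L}) says that $r$ is log-convex, and our two theorems
become the continuous versions of Kaluza's theorem \cite{Ka,Ki} and of the theorem of
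de Bruijn and Erd\H{o}s \cite{BE,Ha}. Our positivity arguments are modelled on theirs.
As in that case, condition (\ref{L}) is sufficient but not necessary. Note also that the
killing rate is determined by the chosen pair, so that, as in \cite{CKP}, it is not a
separate parameter.

The paper is organized as follows. Section 2 defines scale pairs and derives the exit
identities. In Section 3 we construct compound Poisson processes with a given smooth scale
pair, and in Section 4 we prove the main theorem. Section 5 is devoted to the converse,
and Section 6 to two families for which the formulae take a closed form.

\section{Preliminaries on scale pairs}\label{prelim}

By a L\'evy process we mean a real-valued one, issued from $0$ and killed at an independent
exponential time $\zeta$ of rate $q\ge0$, with $\zeta=\infty$ if $q=0$. Killing is
equivalent to discounting. The exponent $\Psi$ is defined by
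$\e(e^{i\theta X_t};t<\zeta)=e^{-t\Psi(\theta)}$, and we exclude the case $\Psi\equiv0$.
Consider the following measure on paths of finite duration:
\[
M(F)=\int_0^\infty\e\Big(F(X_s,\,s\le t);\,t<\zeta\Big)\,\ud t .
\]
When $q>0$, $qM$ is the law of the whole path.

We regard $s-$ as an instant immediately preceding $s$. A c\`adl\`ag path $\omega$ on
$[0,t]$ then attains its infimum $I$ and its supremum $S$. Cut $\omega$ at its {\it last}
minimum. Let $\eta$ be the path $\omega-I$ read forwards from this instant, and let
$\hat\eta$ be $\omega-I$ read backwards from it. Likewise, cut $\omega$ at its {\it first}
maximum. Let $\eta'$ be $S-\omega$ read backwards from this instant, and let $\hat\eta'$ be
$S-\omega$ read forwards. These four paths are non-negative and start from $0$. We write
$h$ for the maximum of such a path and $e$ for its terminal value.

Two classical facts will be used. If $q>0$, then $\eta$ and $\hat\eta$ are independent under
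$qM$ (\cite{GP}; \cite{Be}, Lemma VI.6). By time reversal, $(\eta',\hat\eta')$ has
the same law as $(\eta,\hat\eta)$ (\cite{Be}, Lemma II.2). Changing $q$ multiplies $M$ by an
exponential of the duration, and durations add up. Hence, for every $q\ge0$, there are
measures $n$ and $\hat n$ such that both $(\eta,\hat\eta)$ and $(\eta',\hat\eta')$ are
distributed as $n\otimes\hat n$ under $M$. We call
\[
V(x)=n(h\le x),\qquad\hV(x)=\hat n(h\le x),\qquad x\ge0,
\]
a {\it scale pair} of $X$. It is unique up to the change $(cV,\hV/c)$. More generally,
$(cV,\hat c\hV)$ is a scale pair for the exponent $\Psi/(c\hat c)$. Let $T_x$ be the first
time at which $X$ is killed or its range $S-I$ exceeds $x$. Since
$S-I=h(\eta)\vee h(\hat\eta)$, we have
\begin{equation}\label{range}
V(x)\hV(x)=\e(T_x),\qquad x>0.
\end{equation}
In particular $V$ and $\hV$ are positive and finite on $(0,\infty)$, and
$q=1/(V(\infty)\hV(\infty))$.

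The measures $U=n(e\in\cdot\,)$ and $\hU=\hat n(e\in\cdot\,)$ are the renewal measures of the
ascending and descending ladder heights (\cite{Be}, Chapter VI). Therefore
\begin{equation}\label{linear}
V(x)\le U([0,x])=O(x),\qquad\mbox{as }x\to\infty,
\end{equation}
and the Wiener-Hopf factorization reads
\begin{equation}\label{WH}
\Psi(\theta)=\kappa(-i\theta)\hat\kappa(i\theta),\qquad
\frac1{\kappa(z)}=\int e^{-zy}U(\ud y),\qquad
\frac1{\hat\kappa(z)}=\int e^{-zy}\hU(\ud y),
\end{equation}
where $\kappa$ and $\hat\kappa$ are extended by continuity to $\mathrm{Re}\,z=0$.

Suppose now that $V$ and $\hV$ are continuous on $(0,\infty)$. We identify them with measures on
$[0,\infty)$, which may have an atom at $0$. For $x>0$, let $(\ell_k)_{k\ge1}$ be the Markov chain
described in the introduction, each measure being normalized to have mass one and the state $0$
being absorbing. As long as the chain is above $\delta>0$, it drops to $[0,\delta]$ at the next step with
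probability at least $\min\{V(\delta)/V(x),\hV(\delta)/\hV(x)\}$. Thus $\ell_k\downarrow0$ a.s., and
\[
Y_x=\sum_{k\ge1}(-1)^{k-1}\ell_k\in[0,x]
\]
is well defined. We define $\hY_x$ by exchanging $V$ and $\hV$, and we set $Y_0=\hY_0=0$. Finally, put
\[
H_b(\ud s)=\int_{[0,\infty)}\hV(\ud\ell)\,\p\big(\ell-Y_\ell\in\ud s,\;Y_\ell\le b\big),
\qquad
N(x)=V(x)\int_x^\infty\frac{V(\ud\ell)}{V(\ell)^2\,\hV(\ell)} .
\]
The next statement is the form of the Baxter-Krein recursion that we need. We prove it by a
path decomposition, so that no smoothness is required. For related decompositions in the spectrally
negative case, see \cite{VCA}.

\begin{proposition}\label{exit}
Suppose that the scale pair of $X$ is continuous on $(0,\infty)$. Then
\begin{equation}\label{Ux}
n(h\le x,\,e\in\ud y)=V(x)\p(Y_x\in\ud y),\qquad
\hat n(h\le x,\,e\in\ud y)=\hV(x)\p(\hY_x\in\ud y).
\end{equation}
In particular, the scale pair determines $\Psi$. Fix $a,b>0$ and let
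$\tau=\inf\{t:X_t\notin[-a,b]\}$. For every bounded measurable $f$,
\begin{eqnarray}
\e\int_0^{\tau\wedge\zeta}f(X_t)\,\ud t&=&
\int_{[0,a]}H_b(\ud s)\,V(b+s)\,\e f(Y_{b+s}-s),\label{res}\\
\p(\tau<\zeta,\,X_\tau\ge b)&=&\int_{[0,a]}H_b(\ud s)\,N(b+s).\label{top}
\end{eqnarray}
\end{proposition}

\noindent The law of the exit position follows from (\ref{res}) and Dynkin's formula
\begin{equation}\label{dynkin}
\e\big(e^{i\theta X_\tau};\tau<\zeta\big)=1-\Psi(\theta)\,\e\int_0^{\tau\wedge\zeta}e^{i\theta X_t}\,\ud t .
\end{equation}

\begin{proof}
Let $R\eta$ be the path $h(\eta)-\eta$ read from the first maximum of $\eta$ onwards. Let
$\widehat R\hat\eta$ be $h(\hat\eta)-\hat\eta$ read from the last maximum of $\hat\eta$ onwards.
For a non-constant path $\omega$, the events $\{h(\eta)>h(\hat\eta)\}$ and
$\{h(\eta')>h(\hat\eta')\}$ coincide, since both say that the last minimum precedes the first
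maximum. On this event, $h(\eta)=h(\eta')$ and $R\eta=\hat\eta'$. So, for $F\ge0$,
\[
\int_{\{h>0\}}F(h(\eta),R\eta)\,\hV(h(\eta))\,n(\ud\eta)
=\int_{(0,\infty)}V(\ud\ell)\,\hat n\big(F(\ell,\cdot);\,h\le\ell\big).
\]
In other words, under $n$ and given $h=\ell>0$, the path $R\eta$ has law $\hat n(\,\cdot\,|\,h\le\ell)$.
On the complementary event, $h(\hat\eta)=h(\hat\eta')$ and $\widehat R\hat\eta=\eta'$. Hence, under $\hat n$
and given $h=\ell>0$, the path $\widehat R\hat\eta$ has law $n(\,\cdot\,|\,h\le\ell)$.

It follows that under $n(\,\cdot\,|\,h\le x)$ the maxima of $\eta,R\eta,\widehat RR\eta,\dots$ form the chain
$(\ell_k)$. Since $e(\eta)=h(\eta)-e(R\eta)$ and $0\le e\le h$, we obtain (\ref{Ux}). Letting
$x\to\infty$ gives $U$ and $\hU$, and hence $\Psi$ by (\ref{WH}). We also see that
\[
H_b(\ud s)=\hat n(e\in\ud s,\;h-e\le b).
\]
Write $s=e(\hat\eta)=-I$. The path $\omega$ stays in $[-a,b]$ if and only if $s\le a$,
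$h(\hat\eta)-s\le b$ and $h(\eta)\le b+s$. Its terminal value is $e(\eta)-s$. This proves (\ref{res}).

To prove (\ref{top}), assume first that $q>0$ and work under $qM$. Put $\eta_0=\eta$,
$\hat\eta_0=\hat\eta$, $\eta_j=\widehat R\hat\eta_{j-1}$ and $\hat\eta_j=R\eta_j$. Then
$h(\eta_0),h(\hat\eta_0),h(\eta_1),h(\hat\eta_1),\dots$ are alternate rises and falls of $\omega$, listed
backwards in time. The fall $h(\hat\eta_j)$ ends at the level $-s_j=-e(\hat\eta_j)$, and the maximum of
$\omega$ up to that instant is $h(\hat\eta_j)-s_j$. The rise $h(\eta_j)$ comes next, and $\omega$ does not go below
$-s_j$ before this rise is completed. Hence $\omega$ exceeds $b$ before it goes below $-a$ if and only if,
for some $j\ge0$, necessarily unique,
\[
s_j\le a,\qquad h(\hat\eta_j)-s_j\le b,\qquad h(\eta_j)>b+s_j .
\]
Given $h(\eta_j)=\ell>0$, the law of $\hat\eta_j$ is $\hat n(\,\cdot\,;h\le\ell)/\hV(\ell)$ if $j\ge1$, and it is
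$\hat n/\hV(\infty)$ if $j=0$. The restriction $h\le\ell$ is implied by the inequalities above. Therefore
(\ref{top}) holds with $N$ replaced by
\[
N_0(x)=\frac{\p(h(\eta_0)>x)}{\hV(\infty)}+\sum_{j\ge1}\e\left(\frac{\mathbf 1_{\{h(\eta_j)>x\}}}{\hV(h(\eta_j))}\right).
\]
Now $\hV(x)N_0(x)=\sum_j\p(h(\eta_j)>x\ge h(\hat\eta_j))$ is the probability that our list has a term exceeding $x$
and that the last such term is a rise. For $\ell>x$, let $A(\ell)$ and $B(\ell)$ be the probabilities of this event when
the chain is started from a rise, respectively a fall, of size $\ell$. Conditioning on one step gives
\[
\hV(\ell)A(\ell)=\hV(x)+\int_x^\ell B\,\ud\hV,\qquad V(\ell)B(\ell)=\int_x^\ell A\,\ud V .
\]
This Volterra system has a unique locally bounded solution. By differentiation, one checks that it is
\[
B(\ell)=V(x)\hV(x)\int_x^\ell\frac{\ud V}{V^2\hV},\qquad
A(\ell)=B(\ell)+\frac{V(x)\hV(x)}{V(\ell)\hV(\ell)} .
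\]
According to whether $h(\hat\eta_0)\le x$ or not, we get
\[
\hV(x)N_0(x)=\Big(1-\frac{V(x)}{V(\infty)}\Big)\frac{\hV(x)}{\hV(\infty)}
+\frac{1}{\hV(\infty)}\int_x^\infty B\,\ud\hV=B(\infty).
\]
Thus $N_0=N$.

If $q=0$, kill the process at rate $\varepsilon$. This multiplies $n$ and $\hat n$ by $e^{-\varepsilon t}$, where $t$ is the
duration. As $\varepsilon\downarrow0$, the measures $\ud V_\varepsilon$, $\ud\hV_\varepsilon$ and $H_{b,\varepsilon}$ increase
to $\ud V$, $\ud\hV$ and $H_b$. The contribution of $(x,K]$ to $N_\varepsilon(x)$ converges by dominated convergence. That of
$(K,\infty)$ is at most $V(x)/(V_\varepsilon(K)\hV_\varepsilon(K))$, and $V(K)\hV(K)\to\infty$ as $K\to\infty$. Hence
$N_\varepsilon\to N$. Since $N_\varepsilon\le1/\hV_\varepsilon$, we may pass to the limit in (\ref{top}).
\end{proof}

\section{Prescribed scale pairs: compound Poisson processes}\label{cp}

In this section, $r$ and $\hat r$ are positive $C^\infty$ functions on the closed half-line $[0,\infty)$. We first
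build candidates for the measures in (\ref{Ux}). We then extract a jump density from them and show that (\ref{L}) makes it
positive.

\subsection{Calculations for the Green measures}

On the set $0\le y\le x$, consider the system
\begin{equation}\label{krein}
\begin{split}
u(x,y)&=r(y)+\int_y^xr(\ell)\,\hat u(\ell,\ell-y)\,\ud\ell,\\
\hat u(x,y)&=\hat r(y)+\int_y^x\hat r(\ell)\,u(\ell,\ell-y)\,\ud\ell .
\end{split}
\end{equation}
Picard iteration gives a unique continuous solution, and this solution is positive. It is also $C^\infty$, because the
differentiated systems are of the same Volterra type. Define measures on $[0,x]$ by
$U_x=\delta_0+u(x,y)\ud y$ and $\hU_x=\delta_0+\hat u(x,y)\ud y$. For locally bounded $f$, (\ref{krein}) yields
\begin{equation}\label{weak}
\int f\,\ud U_x=f(0)+\int_0^xr(\ell)\int f(\ell-y)\,\hU_\ell(\ud y)\,\ud\ell,
\end{equation}
together with the dual identity. In particular, the total masses $V(x)$ of $U_x$ and $\hV(x)$ of $\hU_x$ solve
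\begin{equation}\label{ode}
V'=r\hV,\qquad\hV'=\hat rV,
\end{equation}
with $V(0)=\hV(0)=1$. Now set
\[
G(x,s)=u(x,x-s),\qquad D=\partial_xG-\frac{r'(x)}{r(x)}\,G,\qquad w=(\log r)''-r\hat r .
\]
The following identity is the reason why (\ref{L}) appears. In classical terms, $w$ is, up to sign, a Laplace invariant of the
hyperbolic equation satisfied by $G$.

\begin{lemma}\label{key}
For $0\le s\le x$, we have $(\partial_x+\partial_s)D=-w(x)G$ and $D(x,0)=0$. Hence
\begin{equation}\label{D}
D(x,s)=-\int_0^sw(x-s+t)\,G(x-s+t,t)\,\ud t .
\end{equation}
\end{lemma}

\begin{proof}
From (\ref{krein}) we read
\[
G(x,0)=r(x),\qquad(\partial_x+\partial_s)G(x,s)=r(x)\hat u(x,s),\qquad\partial_x\hat u(x,s)=\hat r(x)G(x,s).
\]
The first relation gives $D(x,0)=0$. The other two give
\[
(\partial_x+\partial_s)D=\partial_x(r\hat u)-(\log r)''G-r'\hat u=\big(r\hat r-(\log r)''\big)G .\qedhere
\]
\end{proof}

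\subsection{Calculations for the jump density}

Let $\pi$ be the unique, and smooth, solution of the Volterra equation
\begin{equation}\label{pi}
r(x)=\pi(x)+\int_0^xG(x,s)\pi(s)\,\ud s,\qquad x\ge0 .
\end{equation}
Define $\hat\pi$ in the same way from $\hat r$ and $\hat u$. Applying $\ud/\ud x-r'/r$ to (\ref{pi}), we find
\begin{equation}\label{pi1}
0=\pi'(x)+c(x)\pi(x)+\int_0^xD(x,s)\pi(s)\,\ud s,\qquad c(x)=G(x,x)-\frac{r'(x)}{r(x)} .
\end{equation}
Put $m(y)=\pi(y)$ for $y\ge0$ and $m(y)=\hat\pi(-y)$ for $y<0$.

\begin{proposition}\label{smooth}
Suppose in addition that $r$ and $\hat r$ are non-increasing and satisfy {\rm(\ref{L})}. Then every solution of
{\rm(\ref{ode})} with $V(0)>0$ and $\hV(0)>0$ is the scale pair of a possibly killed compound Poisson process.
\end{proposition}

\begin{proof}
Dividing $V$ by $V(0)$ and $\hV$ by $\hV(0)$ multiplies $r$ by a constant and $\hat r$ by its inverse. This affects neither the
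hypotheses nor the conclusion, so we assume that $V(0)=\hV(0)=1$.

We first show that $m>0$. Since $w\ge0$, Lemma \ref{key} gives $D\le0$. We have $\pi(0)=r(0)>0$. By (\ref{pi1}), the function
$\pi(x)\exp\int_0^xc$ is non-decreasing up to the first zero of $\pi$, so there is no such zero. The same argument
applies to $\hat\pi$.

Next we relate $U_x$ to the walk with step density $m$. For $0<y\le x$, let
\[
\Delta(x,y)=u(x,y)-\int m(y-z)U_x(\ud z),\qquad
\widehat\Delta(x,y)=\hat u(x,y)-\int m(z-y)\hU_x(\ud z).
\]
Equation (\ref{pi}) and its dual say that $\Delta(y,y)=\widehat\Delta(y,y)=0$. From (\ref{krein}) and (\ref{weak}) we then get
\[
\Delta(x,y)=\int_y^xr(\ell)\widehat\Delta(\ell,\ell-y)\,\ud\ell,\qquad
\widehat\Delta(x,y)=\int_y^x\hat r(\ell)\Delta(\ell,\ell-y)\,\ud\ell .
\]
Both functions are locally bounded, so they vanish by Gronwall's lemma. Write $K_x\lambda$ for the restriction of $\lambda*m$ to
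$[0,x]$. We have shown that
\begin{equation}\label{green}
U_x=\delta_0+K_xU_x,\qquad\mbox{and hence}\qquad U_x\ge\sum_{k\ge0}K_x^k\delta_0 .
\end{equation}
The same holds for $\hU_x$, with $m(-y)$ in place of $m(y)$.

We now show that $\int m\le1$. The non-increasing function $r\hat r$ tends to $0$, for otherwise (\ref{L}) would force $r$ to
increase eventually. So one of $r,\hat r$ tends to $0$, while the other is bounded. Given $\delta>0$, we can therefore find
$\beta>0$ such that $\beta r\le\delta$ and $\hat r\le\beta\delta$ near infinity. There we have
$(\beta V+\hV)'\le\delta(\beta V+\hV)$. Thus $V\hV$ grows more slowly than any exponential.

Give each finite sequence of steps $(y_1,\dots,y_k)$, $k\ge0$, the weight $\prod m(y_i)\ud y_i$. Cutting the walk at its minimum and
using (\ref{green}), we see that the walks of range at most $x$ have total weight at most $V(x)\hV(x)$. In particular,
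\[
\Big(\int_{-K}^Km(y)\,\ud y\Big)^k\le V(kK)\hV(kK)\qquad\mbox{for all }k\ge1\mbox{ and }K>0 .
\]
Letting $k\to\infty$ and then $K\to\infty$ gives $\int m\le1$.

The killed walk with step density $m$ leaves $[0,x]$ or dies a.s. So the mass of $K_x^kU_x$ tends to $0$, and the inequality in
(\ref{green}) is an equality. Let $X$ be the compound Poisson process with L\'evy density $m$ and killing rate $1-\int m$. Its
holding times have mean one, so under $M$ its sequence of jumps has exactly the weight just described. Cutting at the minimum once
more gives $M(h(\eta)\le x,\,h(\hat\eta)\le y)=V(x)\hV(y)$.
\end{proof}

\section{Prescribed scale pairs: general processes}\label{general}

Processes with infinitely many jumps are reached by approximation. Fix a continuous truncation function supported in $[-2,2]$. We
describe an exponent by its linear coefficient $d$ and by the finite measure
\[
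\Lambda=\sigma^2\delta_0+(1\wedge y^2)\Pi(\ud y)+q\delta_\infty
\]
on the compact space $\R\cup\{\infty\}$. Here $\sigma^2$ is the Gaussian coefficient and $\Pi$ is the L\'evy measure. We write
$X_k\Rightarrow X$ if $d_k\to d$ and $\Lambda_k\to\Lambda$ weakly. Call $X$ {\it exceptional} if it is a compound Poisson process whose
L\'evy measure has an atom in $(0,\infty)$.

\begin{lemma}\label{cont}
Suppose that $X_k\Rightarrow X$, with scale pairs $(V_k,\hV_k)$ and $(V,\hV)$. Then $V_k\hV_k\to V\hV$ at the continuity points of
$V\hV$ in $(0,\infty)$. If $X$ is not exceptional, then $V_k(x)\hV_k(y)\to V(x)\hV(y)$ whenever $V$ is continuous at $x>0$ and $\hV$ is
continuous at $y>0$. If instead $d_k\to0$ and $\Lambda_k\to0$, then $V_k(1)\hV_k(1)\to\infty$.
\end{lemma}

\begin{proof}
Choose $K>\max(x,y,2)$ such that $\pm K$ are not atoms of $\Pi$. The paths which are counted have no jump larger than $K$ in absolute
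value. We may therefore remove such jumps and add their rate to the killing rate. After this, the killing rates converge, and the
unkilled processes converge in law in the Skorokhod space (\cite{JS}, Chapter VII). The last assertion now follows from (\ref{range}) and
Fatou's lemma.

As $\Psi\not\equiv0$, there are $t_0,\delta>0$ such that $\p_k(T_K>t_0)\le1-\delta$ for all large $k$. By independence of the increments,
$\p_k(T_K>jt_0)\le(1-\delta)^j$. So dominated convergence applies to the time integral defining $M$, and it suffices to consider
almost every fixed $t$. The range over $[0,t]$ is an a.s. continuous functional, which gives the first assertion.

Suppose that $X$ is not exceptional. Then, a.s., the instants of $[0,t]$ at which $X$ is minimal form an interval, possibly reduced to a
point. If $X$ is not compound Poisson, this is Proposition VI.4 of \cite{Be}. Otherwise, a return to an earlier value would require a
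positive jump, and positive jumps have a diffuse law. At such a path, the functional $(h(\eta),h(\hat\eta))$ is continuous. Indeed, after a
time change the convergence of the paths is uniform. The cutting instants then approach the interval of minima, and all the instants of
this interval give the same two heights. Finally, for almost every $t$, the limit law charges neither $\{x\}\times[0,y]$ nor
$[0,x]\times\{y\}$. The second assertion follows.
\end{proof}

\begin{lemma}\label{closed}
Suppose that a sequence of scale pairs $(V_k,\hV_k)$ converges pointwise on $(0,\infty)$ to a pair $(V,\hV)$ of positive, finite and continuous
functions. Then $(V,\hV)$ is a scale pair.
\end{lemma}

\begin{proof}
Apply (\ref{dynkin}) to the interval $[-1,1]$, for which $\tau\wedge\zeta\ge T_1$. For $|\theta|\le1$, the real part of the expected
integral is at least $\cos(1)V_k(1)\hV_k(1)$. So the exponents $\Psi_k$ are uniformly bounded on $[-1,1]$. Integrating their real parts over
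$[-1,1]$ shows that the masses of the $\Lambda_k$ are bounded. The imaginary parts of the $\Psi_k(1)$ then show that the $d_k$ are bounded. Along a
subsequence we have $X_k\Rightarrow X$, and the exponent of $X$ is not identically zero by the last assertion of Lemma \ref{cont}.

By the first assertion, $\e(T_x)=V(x)\hV(x)$ on a dense set, and hence everywhere by monotonicity. So $\e(T_x)$ is continuous in $x$. If $X$ were
compound Poisson and $\Pi$ had an atom at $y$, then $\e(T_x)$ would jump at $x=|y|$. Hence $X$ is not exceptional, and the second assertion shows
that $(V,\hV)$ is a scale pair of $X$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $r$ and $\hat r$ be positive, continuous, non-increasing functions on $(0,\infty)$ such that
\[
(\log r)''\ge r\hat r\qquad\mbox{and}\qquad(\log\hat r)''\ge r\hat r
\]
in the sense of distributions. Then the system $V'=r\hV$, $\hV'=\hat rV$ has a positive solution on $(0,\infty)$, and every positive solution is
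the scale pair of exactly one L\'evy process. The exponent of this process and its exit laws from all intervals are given by
{\rm(\ref{WH})--(\ref{dynkin})}. It is unkilled if and only if $V(\infty)\hV(\infty)=\infty$.
\end{theorem}

\begin{proof}
For $\varepsilon\in(0,1)$, take the solution with $V(\varepsilon)=\hV(\varepsilon)>0$, normalized by $V(1)+\hV(1)=1$. It is positive on
$[\varepsilon,\infty)$. Along a sequence $\varepsilon\downarrow0$, its values at $1$ converge, and we obtain a non-zero, non-negative solution on
$(0,\infty)$. Both components are non-decreasing. If one of them vanished at a point, it would vanish on an interval, and then so would the other.
This is impossible, so the solution is positive.

Now let $(V,\hV)$ be any positive solution. Fix $\varepsilon>0$ and a smooth probability density $\varphi$ with support in $(1,2)$. For $\delta>0$ and
$x\ge0$, put
\[
\log r_\delta(x)=\int\log r(x+\varepsilon+\delta t)\,\varphi(t)\,\ud t,
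\]
and define $\hat r_\delta$ similarly. These functions are smooth, positive and non-increasing on $[0,\infty)$. By Jensen's inequality,
\[
(\log r_\delta)''(x)\ge\int(r\hat r)(x+\varepsilon+\delta t)\,\varphi(t)\,\ud t\ge r_\delta(x)\hat r_\delta(x),
\]
and the same holds for $\hat r_\delta$. By Proposition \ref{smooth}, the solution of (\ref{ode}) with coefficients $r_\delta,\hat r_\delta$ and initial
values $V(\varepsilon),\hV(\varepsilon)$ is a scale pair.

As $\delta\to0$, the coefficients converge locally uniformly on $[0,\infty)$, so these solutions converge to
$(V(\varepsilon+\cdot),\hV(\varepsilon+\cdot))$. This is a scale pair by Lemma \ref{closed}. Letting $\varepsilon\to0$ and using the same lemma again
shows that $(V,\hV)$ is a scale pair. The remaining statements follow from Proposition \ref{exit} and (\ref{range}).
\end{proof}

The theorem becomes false if $r\hat r$ is replaced by $\gamma r\hat r$ with $0\le\gamma<1$. Indeed, take $V(x)=x^\mu$ and $\hV(x)=x$, where
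$\mu=2/(1+\gamma)>1$. Then $r=\mu x^{\mu-2}$ and $\hat r=x^{-\mu}$ are non-increasing, $(\log r)''=\gamma r\hat r$ and $(\log\hat r)''=r\hat r$.
However, $V$ violates (\ref{linear}).

We now uncouple the two functions. Let $\mathcal P$ be the class of $C^1$ functions $V:(0,\infty)\to(0,\infty)$ such that
\begin{itemize}
\item[$(i)$] $V'$ is positive, non-increasing and log-convex,
\item[$(ii)$] $xV'(x)/V(x)$ is non-increasing.
\end{itemize}

\begin{corollary}\label{phil}
Any two functions $V,\hV\in\mathcal P$ form the scale pair of exactly one L\'evy process.
\end{corollary}

\begin{proof}
Put $p=V'/V$ and $\hat p=\hV'/\hV$. The function $r=V'/\hV$ is non-increasing, $r\hat r=p\hat p$, and
\begin{equation}\label{three}
(\log r)''-r\hat r=(\log V')''-\frac{(x\hat p)'}{x}+\hat p\,\Big(\frac1x-p\Big).
\end{equation}
The first term is non-negative by $(i)$, and the second by $(ii)$. The third is non-negative because $V$ is positive and concave. The dual
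inequality is obtained in the same way.
\end{proof}

Besides the functions listed in the introduction, $\mathcal P$ contains
\[
V(x)=\int_0^xy^{\mu-1}\exp\Big\{-\int_{(0,\infty)}\log(1+y/t)\,\gamma(\ud t)\Big\}\,\ud y
\]
for every $\mu\in(0,1]$ and every measure $\gamma$ for which the inner integral is finite. Here $(i)$ is clear. Condition $(ii)$ holds because
$V(x)/(xV'(x))=\int_0^1V'(sx)/V'(x)\,\ud s$ and the integrand is non-decreasing in $x$.

For pairs in $\mathcal P$, concavity gives $\e(\ell_k)\le2^{-k}x$. The partial sums of the series for $Y_x$ thus provide upper and lower bounds which
converge geometrically fast.

In the symmetric case, the prescribed function has a simple meaning.

\begin{corollary}
For every $V\in\mathcal P$, there is exactly one symmetric L\'evy process such that $\e(T_x)=V(x)^2$ for all $x>0$.
\end{corollary}

\begin{proof}
The process with scale pair $(V,V)$ has $\kappa=\hat\kappa$, so it is symmetric. Conversely, let $X$ be as in the statement, with scale pair
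$(V_*,\hV_*)$. Since $\e(T_x)$ is continuous, $X$ is not exceptional. Cutting at the first or at the last minimum therefore gives the same heights.
Replacing $X$ by $-X$, we get $V_*(x)\hV_*(y)=\hV_*(x)V_*(y)$. By (\ref{range}), $(V,V)$ is a scale pair of $X$.
\end{proof}

\section{Scale pairs of processes with log-convex jumps}

We now show that the inequalities (\ref{L}) hold for the usual models. Each of them only involves an assumption on the jumps of one sign.

\begin{theorem}\label{converse}
Let $X$ be a L\'evy process whose L\'evy measure has a positive log-convex density on $(0,\infty)$. Its negative jumps, Gaussian coefficient, drift
and killing rate are arbitrary. Then $\ud V=r\hV\,\ud x$ on $(0,\infty)$, where $r$ is positive, continuous and non-increasing, and
\begin{equation}\label{oneside}
(\log r)''\ge\frac{r}{V}\,\ud\hV
\end{equation}
as measures on $(0,\infty)$. The same is true, with equality in {\rm(\ref{oneside})}, if $X$ has no positive jumps and its paths are not non-increasing.

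In particular, every L\'evy process whose L\'evy density is positive and log-convex on each half-line is one of the processes of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Suppose first that $X$ is compound Poisson with L\'evy density $m$. Suppose also that $\pi(y)=m(y)$ and $\hat\pi(y)=m(-y)$, $y>0$, extend to smooth
positive functions on $[0,\infty)$, and that $\pi$ is log-convex. After a linear time change, $q+\int m=1$. As in Section \ref{cp}, $V(x)$ is the
mass of $\sum_kK_x^k\delta_0=\delta_0+u(x,y)\ud y$, where now $u$ is defined by
\begin{equation}\label{fred}
u(x,y)=\pi(y)+\int_0^xu(x,z)m(y-z)\,\ud z,\qquad0\le y\le x .
\end{equation}
Define $\hat u$ dually, and put $r(x)=u(x,x)$ and $\hat r(x)=\hat u(x,x)$.

The change of variable $y=xt$ turns (\ref{fred}) into an equation in $C[0,1]$. Its integral operator has norm less than $1$ and depends smoothly on
$x\ge0$. Hence $u$ is continuous, and $r$ is smooth and positive. The same goes for $\hat u$ and $\hat r$. For $x'>x$ we have, on $[0,x]$,
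\[
u(x',\cdot)-u(x,\cdot)=(1-K_x)^{-1}\int_x^{x'}u(x',z)\,\hat\pi(z-\cdot)\,\ud z .
\]
The dual of (\ref{fred}) says that $(1-K_x)^{-1}\hat\pi(x-\cdot)=\hat u(x,x-\cdot)$. So the right derivative of $u(x,y)$ in $x$ is the continuous function
$r(x)\hat u(x,x-y)$. This gives (\ref{krein}) and (\ref{ode}). Moreover, (\ref{fred}) at $y=x$ is (\ref{pi}). Lemma \ref{key} and (\ref{pi1}) are
therefore available.

We have $c'(x)=r(x)\hat u(x,x)-(\log r)''(x)=-w(x)$. Differentiate (\ref{pi1}), substitute $\partial_xD=-\partial_sD-wG$, integrate by parts and use
(\ref{pi}). The result is
\[
r(x)w(x)=\pi''(x)+c(x)\pi'(x)+\int_0^xD(x,s)\pi'(s)\,\ud s .
\]
Let $\lambda=\pi'/\pi$. Subtracting $\lambda(x)$ times (\ref{pi1}) and inserting (\ref{D}), we obtain
\[
r(x)w(x)=\pi(x)\lambda'(x)+\int_0^x\big(\lambda(x)-\lambda(s)\big)\pi(s)\int_0^sw(x-s+t)G(x-s+t,t)\,\ud t\,\ud s .
\]
This is a linear Volterra equation for $w$. Since $\lambda$ is non-decreasing, its kernel and its free term are non-negative. Hence $w\ge0$, and
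$w=0$ if $\pi$ is an exponential function. In particular $r$ is log-convex. It is also non-increasing, for otherwise $r$, and with it $V$, would
grow exponentially, contrary to (\ref{linear}).

In general, $X$ is the limit, in the sense of Section \ref{general}, of processes $X_k$ of the type just treated. To see this, first replace the
density $\pi$ of the positive jumps by $\int\pi(y+\delta t)\varphi(t)\,\ud t$, with $\varphi$ as in the proof of Theorem \ref{main}. This function is
smooth, integrable and log-convex, and it increases to $\pi$ as $\delta\downarrow0$. Next, truncate and smooth the measure of the negative jumps. What
remains is a Brownian motion with variance $\sigma^2$ and some drift $d$. It is the limit, as $j\to\infty$, of the compound Poisson processes with
densities
\[
j^2\big(1+\sigma^2j/4+\max(\pm d,0)\big)e^{-j|y|},\qquad\pm y>0 .
\]
Sums of log-convex functions are log-convex, so a diagonal argument provides the $X_k$. If $X$ has no positive jumps, then the positive jumps of
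each $X_k$ are exponential.

The process $X$ is not exceptional. By Lemma \ref{cont}, we may normalize the scale pairs so that $V_k\to V$ and $\hV_k\to\hV$ at continuity points.
The functions $r_k$ are log-convex and non-increasing, and
\[
r_k(x)\le\frac{2V_k(x)}{x\,\hV_k(x/2)} .
\]
Along a subsequence, they converge locally uniformly on $(0,\infty)$ to a function $r$, which is either positive or identically zero. In the limit,
$\ud V=r\hV\,\ud x$. Since $X$ is not non-increasing, $V$ is not constant, and so $r>0$. As $V$ is continuous, $V_k\to V$ locally uniformly. We can now
let $k\to\infty$ in the inequality, or equality, between $(\log r_k)''$ and $(r_k/V_k)\,\ud\hV_k$.

The last assertion follows by applying the same argument with the two signs exchanged.
\end{proof}

\begin{corollary}
The process of Theorem \ref{main} has positive jumps unless $(\log r)''=r\hat r$, and it has negative jumps unless $(\log\hat r)''=r\hat r$. The process
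of Corollary \ref{phil} has jumps of both signs whenever neither $V$ nor $\hV$ is proportional to $x$.
\end{corollary}

\begin{proof}
The paths are not monotone, since neither $V$ nor $\hV$ is constant. The first statement is thus the equality case of Theorem \ref{converse}. For the
second, note that the last term of (\ref{three}) vanishes identically only if $V$ is proportional to $x$.
\end{proof}

\section{Explicit identities for two families}

Throughout this section, $\mu,\nu\in(0,1]$ and $\alpha=\mu+\nu$.

\subsection{Calculations for $(x^\mu,x^\nu)$}

This pair provides a check on our formulae. Here $Y_x$ has the law of $xY_1$. Moreover, $Y_1$ has the law of $\beta(1-\hY_1)$, where $\beta$ is an
independent Beta$(\mu,1)$ variable, and the dual relation holds as well. These two relations determine both laws by iteration. The usual product rule for
beta variables shows that $Y_1$ is Beta$(\mu,\nu+1)$ and that $\hY_1$ is Beta$(\nu,\mu+1)$. From (\ref{Ux}) and (\ref{WH}) we get
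\[
\Psi(\theta)=\frac{\Gamma(1+\mu)\Gamma(1+\nu)}{\Gamma(1+\alpha)^2}\,(-i\theta)^\mu(i\theta)^\nu ,
\]
so the process is strictly stable. A direct integration gives
\[
H_b(\ud s)=\frac{\alpha}{\mu B(\mu,\nu)}\,\frac{b^\mu s^{\nu-1}}{(b+s)^{\mu}}\,\ud s,\qquad N(x)=\frac{\mu}{\alpha}\,x^{-\nu}.
\]
With the change of variable $t=s/(b+s)$, formula (\ref{top}) becomes Rogozin's identity (\ref{rogozin}).

\subsection{Calculations for $\big((1-e^{-x})^\mu,(1-e^{-x})^\nu\big)$}

These two functions appear in \cite{CKP} as the laws of the overall extrema of two different L\'evy-Lamperti processes. By Corollary \ref{phil}, they are
also the scale pair of a single process $X$. This process is killed at rate $1$ and has jumps of both signs. By (\ref{range}), the range of its whole
path has distribution function $(1-e^{-x})^\alpha$.

\begin{proposition}
For $z>0$, put $\Delta=\sqrt{z^2+2(\mu-\nu)z+\alpha^2}$. Then
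\[
\e\big(e^{-zY_x}\big)={}_2F_1\Big(\frac{\alpha-z+\Delta}{2},\frac{\alpha-z-\Delta}{2};1+\alpha;1-e^{-x}\Big)
\]
and
\[
\kappa(z)=\frac{\Gamma\big(1+\frac{\alpha+z+\Delta}{2}\big)\,\Gamma\big(1+\frac{\alpha+z-\Delta}{2}\big)}{\Gamma(1+\alpha)\,\Gamma(1+z)} .
\]
The formulae for $\hY_x$ and $\hat\kappa$ are obtained by exchanging $\mu$ and $\nu$.
\end{proposition}

\begin{proof}
Let $\phi(x)=\e(e^{-zY_x})$ and $\chi(x)=\e(e^{-z(x-\hY_x)})$. Conditioning on $\ell_1$ and differentiating, we find
\[
\phi'=\frac{V'}{V}(\chi-\phi),\qquad\chi'=-z\chi+\frac{\hV'}{\hV}(\phi-\chi).
\]
In the variable $v=1-e^{-x}$, the first equation reads $\chi-\phi=v\phi_v/\mu$. The second then becomes
\[
v(1-v)\phi_{vv}+\big(1+\alpha-(1+\alpha-z)v\big)\phi_v+\mu z\phi=0 .
\]
This is the hypergeometric equation whose upper parameters have sum $\alpha-z$ and product $-\mu z$. Its only solution which tends to $1$ at $v=0$ is
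the one stated. Since $V(\infty)=1$, we have $1/\kappa(z)=\phi(\infty)$, and Gauss's summation formula completes the proof.
\end{proof}

This example gives a second check on Theorem \ref{main}. The function $\kappa$ is meromorphic. The zeros of $1/\Gamma(1+z)$ lie at $-k$, and the poles of the
numerator lie at $-k(k+\alpha)/(k+\nu)$, for $k\ge1$. These two sequences interlace, as they do for the Wiener-Hopf factors of \cite{KKP}, exactly when
$\mu\le1$. This is also the condition for $(1-e^{-x})^\mu$ to belong to $\mathcal P$.

\end{document}
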